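\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hmargin=1.1in,vmargin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
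\DeclareMathOperator{\ini}{in}

\begin{document}

\title{Sharp Determinantal Presentations of Projective Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Sidman and Smith showed that the ideal of a sufficiently ample embedding is
  generated by the $2$-minors of a matrix of linear forms. We prove that any
  fixed very ample linear series can serve as the rows, and that a $1$-generic
  matrix with a bounded number of rows exists on every projective scheme of
  positive dimension. For smooth varieties of dimension $n \neq 4$, we find the
  exact power of the canonical bundle needed when the rows are prescribed. In
  particular, if $A$ is very ample and $n \leq 3$, then $K_X \otimes A^{n+2}$ is
  determinantally presented, whereas no bound of the form $K_X \otimes A^{j}$
  exists for $n \geq 32$. We also show that, for suitable factorizations of any
  sufficiently ample line bundle, the minors themselves form a Gr\"obner basis.
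\end{abstract}

\maketitle

\section{Introduction}

\noindent
A projective scheme whose ideal is generated by the $2$-minors of a matrix of
linear forms is a linear section of a Segre variety. Mumford~\cite{Mumford}
found such equations for high multiples of any embedding, and Eisenbud, Koh, and
Stillman~\cite{EKS} found them for curves of large degree. Sidman and
Smith~\cite[Theorem~1.1]{SS} extended these results to all sufficiently ample
line bundles on a connected scheme. Our primary goal is to determine how few
rows the matrix can have, and how much positivity this requires.

To state the results, let $X \subset \PP^r$ be embedded by the complete linear
series of a line bundle $L$, with homogeneous ideal $I_X$. Given a factorization
$L = E \otimes E'$ and subspaces $V \subseteq H^0(X,E)$ and $W \subseteq
H^0(X,E')$, let $\Omega(V,W)$ be the multiplication table for bases of $V$ and
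$W$. We write the line bundle in place of the subspace when the series is
complete. This matrix is \define{$1$-generic} if $xf \neq 0$ for all nonzero $x
\in V$ and $f \in W$. As in \cite{EKS,SS}, the bundle $L$ is
\define{determinantally presented} if the $2$-minors of a $1$-generic matrix of
linear forms generate $I_X$. A property holds for \define{sufficiently ample}
$L$ if there is a line bundle $D$ such that it holds whenever $L \otimes D^{-1}$
is ample. Our first result is:

\begin{theorem}
  \label{t:rows}
  Let $X$ be a projective scheme of positive dimension.
  \begin{enumerate}
  \item[(a)] A linear series $V \subseteq H^0(X,A)$ is very ample if and only
    if, for every sufficiently ample $L$, the $2$-minors of $\Omega(V, L \otimes
    A^{-1})$ generate $I_X$.
  \item[(b)] There is an integer $s$ such that every sufficiently ample line
    bundle on $X$ is determinantally presented by a $1$-generic matrix with $s$
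    rows. If $X$ is integral, then the least such $s$ is the least integer for
    which $X$ embeds in $\PP^{s-1}$.
  \end{enumerate}
\end{theorem}

\noindent
For example, $2n+2$ rows suffice on every smooth variety of dimension $n$.
Part~(b) also closes a gap. Buczy\'nska, Buczy\'nski, and Farnik point out in
\cite[\S1.3]{BBF} that the $1$-genericity asserted in \cite{SS} is automatic
only for integral schemes, and they give finite schemes for which no $1$-generic
matrix exists. By part~(b), there are no counterexamples of positive dimension.

For a smooth variety of dimension $n$, a very ample $A$ with $(X,A) \neq
(\PP^n,\sO(1))$, and a nef $B$, Theorem~1.3 in \cite{SS} shows that $K_X^2
\otimes A^{2n+2} \otimes B$ is determinantally presented. Both factors in that
presentation are adjoint bundles. The same is true in the effective result of
Choi and Park~\cite{CP} for secant varieties, which builds on the work of
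Agostini and Park~\cite{AP}. Our central result makes Theorem~\ref{t:rows}
effective with no condition on the rows.

\begin{theorem}
  \label{t:effective}
  Let $n$ and $p$ be positive integers with $(n,p) \neq (4,1)$.
  \begin{enumerate}
  \item[(a)] Suppose that $n \leq 2p+2$. If $X$ is a smooth complex projective
    variety of dimension $n$, the series $V \subseteq H^0(X,A)$ is very ample,
    $B$ is nef, and $L := K_X^p \otimes A^{p(n+1)+1} \otimes B$, then the
    $2$-minors of $\Omega(V, L \otimes A^{-1})$ generate $I_X$.
  \item[(b)] Suppose that $n > 2p+2$. For every $j \geq p(n+1)+1$, there exist
    $X$ and $V$ as in \textup{(a)} for which the conclusion fails with $L :=
    K_X^p \otimes A^j$.
  \end{enumerate}
\end{theorem}

It is natural to ask whether one copy of $K_X$ always suffices once the matrix
may be chosen freely. The answer depends on the dimension.

\begin{theorem}
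  \label{t:adjoint}
  Let $A$ be a very ample line bundle on a smooth complex projective variety $X$
  of dimension $n$.
  \begin{enumerate}
  \item[(a)] If $n \leq 3$ and $B$ is nef, then $K_X \otimes A^{n+2} \otimes B$
    is determinantally presented. The exponent $n+2$ is optimal for $n = 2,3$.
  \item[(b)] For every $n \geq 32$ and every $j \geq n+2$, there is a pair
    $(X,A)$ such that the ideal of the embedding by $K_X \otimes A^j$ is not
    generated by the $2$-minors of any matrix of linear forms.
  \end{enumerate}
\end{theorem}

\noindent
Since $K_X \otimes A^n$ is nef unless $(X,A) = (\PP^n, \sO(1))$, part~(a)
contains the smooth case of \cite[Theorem~1.3]{SS} for $n \leq 3$ and roughly
halves its bound. For $n \geq 4$, Theorem~\ref{t:effective} gives matrices with
fewer rows but no new determinantally presented line bundles. We do not know
what happens for $(n,p) = (4,1)$ in Theorem~\ref{t:effective}, or for $4 \leq n
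\leq 31$ in Theorem~\ref{t:adjoint}.

Our last result concerns the opposite situation, in which both factors are
large. For real divisor classes, write $\xi \leq \xi'$ if $\xi' - \xi$ is nef.

\begin{theorem}
  \label{t:groebner}
  Let $X$ be a projective scheme and let $c$ be a positive integer. If $E$ and
  $E'$ are sufficiently ample and $tE \leq E' \leq ctE$ for some real $t > 0$,
  then there are bases and a monomial order for which the $2$-minors of
  $\Omega(E,E')$ form a Gr\"obner basis of $I_X$. For $c = 4$, every
  sufficiently ample line bundle has such a factorization.
\end{theorem}

\noindent
These minors generate $I_X$ by \cite{AP}, and quadratic Gr\"obner bases for high
Veronese subrings and diagonal subalgebras appear in \cite{ERT,CHTV}. The point
here is that no linear combinations of the minors are needed. This does not
follow from the existence of a quadratic Gr\"obner basis; see
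Example~\ref{e:quartic}. The inequalities hold automatically in Picard number
one, and we do not know whether they can be dropped in general.

The proof of Theorem~\ref{t:rows}(a) is a short variant of the argument on $X
\times X$ in \cite{AP}. For Theorem~\ref{t:effective}, we bound the quadrics
missed by the minors using the cohomology of the even exterior powers of the
conormal bundle, in the spirit of Ein and Lazarsfeld~\cite{EL}. The negative
results come from a single obstruction on projective bundles. For
Theorem~\ref{t:groebner}, we construct a monomial order which combines the order
in \cite{ERT} with the sorting order in \cite[Chapter~14]{Sturmfels}.

\subsection*{Conventions}
The ground field $\kk$ is algebraically closed of any characteristic, except in
\S\ref{s:effective}, where it is $\mathbb{C}$. We write $\Gamma$ for global
sections and $L^j$ for $L^{\otimes j}$. Projective bundles parametrize
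quotients. We use Fujita's Vanishing Theorem~\cite[Theorem~1]{Fujita}: for a
coherent sheaf $\sF$ on a projective scheme, $H^q(\sF \otimes L) = 0$ for all $q
> 0$ and all sufficiently ample $L$.

\section{Matrices with Prescribed Rows}
\label{s:rows}

\noindent
This section proves Theorem~\ref{t:rows}. We begin by showing that every
presentation by $2$-minors comes from two very ample series.

\begin{lemma}
  \label{l:factor}
  Let $\dim X > 0$ and let $L$ be a very ample line bundle which is a product of
  two ample line bundles. Suppose that the $2$-minors of a matrix $\Omega$ of
  linear forms generate $I_X$. Then $\Omega = [e_i f_j]$ for some factorization
  $L = E \otimes E'$ and sections $e_i \in \Gamma(E)$, $f_j \in \Gamma(E')$. In
  any such expression, the $e_i$ span a very ample series, and so do the $f_j$.
\end{lemma}

\begin{proof}
  The hypothesis on $L$ implies that $X$ contains no line. If $\Omega$ vanished
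  at a point, then $X$ would be a cone, and so would contain a line. Thus, near
  each point of $X$, some entry of $\Omega$ is a unit and all $2$-minors vanish.
  The image of $\Omega$ on $X$ is therefore a line subbundle, which gives the
  factorization.

  If the span of the $e_i$ is not very ample, then a subspace of codimension at
  most one vanishes on some subscheme $Z \subset X$ of length two. The
  corresponding rows vanish on the line spanned by $Z$. All $2$-minors then
  vanish on this line, which is impossible.
\end{proof}

Isolated and embedded points prevent $\Omega(V,E')$ from being $1$-generic. The
next lemma allows us to discard the offending columns. We let $\Sym(V)$ act on
$\bigoplus_i \Gamma(E' \otimes A^{-i})^*$ by contraction, and set
$\Delta_{x,x'} := x \otimes x' - x' \otimes x$ for $x, x' \in V$.

\begin{lemma}
  \label{l:columns}
  Let $V \subseteq \Gamma(A)$ have dimension at least $4$, and let $W \subseteq
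  \Gamma(E')$ have annihilator $\Lambda \subseteq \Gamma(E')^*$. Suppose that $V
  \otimes \Gamma(E' \otimes A^{-1}) \to \Gamma(E')$ is surjective and that
  $\Sym^2(V) \otimes \Lambda \to \Gamma(E' \otimes A^{-2})^*$ is injective. Then
  the $2$-minors of $\Omega(V,W)$ and of $\Omega(V,E')$ have the same span.
\end{lemma}

\begin{proof}
  The second hypothesis implies that $V \otimes \Lambda$ maps isomorphically
  onto its image $V\Lambda$ in $\Gamma(E' \otimes A^{-1})^*$. We first show that
  any $\mu \in \Gamma(E')^*$ with $V\mu \subseteq V\Lambda$ lies in $\Lambda$.
  Fix a basis $\lambda_i$ of $\Lambda$ and write $y\mu = \sum_i a_i(y)
  \lambda_i$ with $a_i(y) \in V$. Then $y' a_i(y) = y\, a_i(y')$ in $\Sym^2(V)$
  for all $y,y' \in V$, so $a_i(y) = c_i y$ for scalars $c_i$. Thus $V$
  annihilates $\mu - \sum_i c_i \lambda_i$, which is zero by the first
  hypothesis.

  Let $\xi$ be a functional on $\Sym^2 \Gamma(A \otimes E')$ which vanishes on
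  the minors of $\Omega(V,W)$. For independent $x, x' \in V$, we must show that
  the alternating form
  \[
  \omega_{x,x'}(f,f') := \xi \bigl( (xf)(x'f') - (x'f)(xf') \bigr)
  \]
  on $\Gamma(E')$ is zero. Since it vanishes on $W$, we have $\omega_{x,x'} =
  \sum_i (\lambda_i \otimes \mu_i - \mu_i \otimes \lambda_i)$ for some $\mu_i
  \in \Gamma(E')^*$. Choose $y, y'$ so that $x,x',y,y'$ are independent. As
  multiplication is commutative,
  \begin{equation}
    \label{e:commute}
    \tag{$\dagger$}
    \Delta_{y,y'} \cdot \omega_{x,x'} = \Delta_{x,x'} \cdot \omega_{y,y'}
    \quad \text{in } \Gamma(E' \otimes A^{-1})^* \otimes \Gamma(E' \otimes
    A^{-1})^* .
  \end{equation}
  Reduce the second tensor factor modulo $V\Lambda$. The left side becomes
  $\sum_i (y\lambda_i \otimes y'\mu_i - y'\lambda_i \otimes y\mu_i)$, while the
  first factors on the right side lie in $x\Lambda + x'\Lambda$. The sum
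  $x\Lambda + x'\Lambda + y\Lambda + y'\Lambda$ is direct, so $y\mu_i \in
  V\Lambda$. The admissible $y$ span $V$, and therefore $\mu_i \in \Lambda$.
  Hence all of the forms $\omega_{x,x'}$ lie in $\Lambda \otimes \Lambda$.
  Equation~\eqref{e:commute} now reads $\Delta_{y,y'} \otimes \omega_{x,x'} =
  \Delta_{x,x'} \otimes \omega_{y,y'}$ in $V^{\otimes 2} \otimes
  \Lambda^{\otimes 2}$, which forces $\omega_{x,x'} = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rows}]
  For sufficiently ample $L$, the ideal $I_X$ is generated by quadrics. This is
  well known, and it is also contained in Theorem~\ref{t:groebner}, whose proof
  is independent of this section. Set $E' := L \otimes A^{-1}$.

  If $V$ is very ample, then the sections $\Delta_{x,x'}$ give a surjection
  $\bigwedge^2 V \otimes \sO_{X \times X} \to \sI_\Delta \otimes (A \boxtimes
  A)$, where $\Delta$ is the diagonal. Applying Fujita's Theorem to its kernel,
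  we see that
  \[
  \textstyle\bigwedge^2 V \otimes \Gamma(E') \otimes \Gamma(E') \longrightarrow
  \Gamma\bigl(\sI_\Delta \otimes (L \boxtimes L)\bigr) = \operatorname{Ker}
  \bigl( \Gamma(L) \otimes \Gamma(L) \to \Gamma(L^2) \bigr)
  \]
  is surjective for sufficiently ample $L$. The target maps onto $(I_X)_2$, and
  $x \wedge x' \otimes f \otimes f'$ maps to the minor $(xf)(x'f') -
  (x'f)(xf')$. Together with Lemma~\ref{l:factor}, this proves~(a). When $X$ is
  integral, $\Omega(V,E')$ is $1$-generic, so (b) follows from (a) and
  Lemma~\ref{l:factor}.

  In general, embed $X$ in some $\PP^M$ and choose an integral curve $C$ in each
  associated subvariety of positive dimension. Let $A := \sO_X(k)$ with $k \gg
  0$, and let $V$ be spanned by $2M+2$ general forms of degree $k$. This series
  is very ample. Moreover, $\Sym^2(V) \to \Gamma(C,A^2)$ is injective for each
  $C$. Indeed, this open condition holds for the forms $u^{2^i} v^{k-2^i}$,
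  where $u,v$ are linear forms with $u/v$ nonconstant on $C$.

  Let $\mathcal{T} \subset \sO_X$ be the largest subsheaf of finite length, and
  let $t$ be its length. A nonzero $x \in V$ vanishes at no nonclosed associated
  point of $X$, so $xf = 0$ implies $f \in \Gamma(\mathcal{T} \otimes E')$.
  Hence $\Omega(V,W)$ is $1$-generic for a general subspace $W \subseteq
  \Gamma(E')$ of codimension $t$.

  It remains to verify the hypotheses of Lemma~\ref{l:columns} for sufficiently
  ample $E'$. The first follows from Fujita's Theorem. The second is an open
  condition on $W$, so one example suffices. Fix disjoint finite sets $Z_1,
  \dotsc, Z_t \subset C$ such that no nonzero element of $\Sym^2(V)$ vanishes on
  any $Z_i$. Trivialize the bundles at these points, and let $\lambda_i$ be the
  sum of the evaluations on $Z_i$. The span of the $\lambda_i$ has the required
  property, because the sections of $E' \otimes A^{-2}$ take arbitrary values on
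  $\bigcup_i Z_i$.
\end{proof}

\section{Effective Bounds}
\label{s:effective}

\noindent
In this section, we work over $\mathbb{C}$. The first subsection establishes the
positive parts of Theorems~\ref{t:effective} and \ref{t:adjoint}. The other two
construct the counterexamples.

\subsection{Adjoint Bundles}

Let $V \subseteq \Gamma(A)$ embed the smooth $n$-dimensional variety $X$ in
$\PP(V)$ with normal bundle $N$. The key criterion is:

\begin{lemma}
  \label{l:tor}
  Let $L = A \otimes E'$, where $H^q(X, E' \otimes A^{-q}) = 0$ for all $q > 0$.
  If $H^i(X, \bigwedge^i N^* \otimes L^2) = 0$ for every even $i \geq 2$, then
  the $2$-minors of $\Omega(V,E')$ span $(I_X)_2$.
\end{lemma}

\begin{proof}
  The sheaf $E'$ is $0$-regular on $\PP(V)$, so the module $M := \bigoplus_{j
    \geq 0} \Gamma(E' \otimes A^j)$ has a linear free resolution over $S :=
  \Sym(V)$. Let $\sF_\bullet$ be its sheafification, and set $\sC := \sF_\bullet
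  \otimes \sF_\bullet \otimes \sO(2)$. The term $\sC_i$ is a sum of copies of
  $\sO(2-i)$. For $q > 0$, it follows that $H^q(\sC_i) = 0$ unless $q - i \leq
  -3$. Hence the hypercohomology $\mathbb{H}^0(\sC)$ is the cokernel of
  $\Gamma(\sC_1) \to \Gamma(\sC_0)$, namely $(M \otimes_S M)_2$.

  The $i$-th homology sheaf of $\sC$ is $\mathcal{T}\!or_i(E',E')(2) =
  \bigwedge^i N^* \otimes L^2$. The involution exchanging the two factors of
  $\sC$ acts on this sheaf by $(-1)^i$. To see this, compute locally with the
  Koszul complex on equations for $X$. The homology is the exterior algebra on
  the cycles $e_k \otimes 1 - 1 \otimes e_k$, and the involution is an algebra
  automorphism which negates them. Thus the invariant summand of $\sC$ has
  homology only in even degrees. By hypothesis and the second hypercohomology
  spectral sequence, the multiplication map $(M \otimes_S M)_2 \to \Gamma(L^2)$
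  is injective on invariants.

  Let $U$ be the quotient of $\Sym^2 \Gamma(L)$ by the span of the minors. The
  rule $xx' \otimes f \otimes f' \mapsto (xf)(x'f')$ defines a surjection $S_2
  \otimes M_0 \otimes M_0 \to U$. It kills the relations of $M$ in either factor
  and is invariant under the involution. Therefore the invariants in $(M
  \otimes_S M)_2$ surject onto $U$, compatibly with the maps to $\Gamma(L^2)$.
  We conclude that $U \to \Gamma(L^2)$ is injective.
\end{proof}

The first part of the next lemma is a case of the vanishing theorem of Le~Potier
and Sommese; see \cite{Sommese} and \cite[\S1]{EL}. Their method also gives the
second part.

\begin{lemma}
  \label{l:vanishing}
  Let $n \geq 2$, let $\sP$ be a globally generated vector bundle of rank $n+1$
  on $X$, let $C$ be an ample line bundle, and set $\sF_m := (\bigwedge^n
  \sP)^{\otimes m}$ for $m \geq 0$. Then
  \begin{enumerate}
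  \item[(a)] $H^q(X, K_X \otimes \sF_m \otimes C) = 0$ for $q > m$;
  \item[(b)] $H^q(X, \Omega_X^{n-1} \otimes \sF_m \otimes C) = 0$ whenever $q >
    m+1$ and $q \geq n-1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Bott's formula, the sheaf $\Omega^a_{\PP(\sP)/X}(n)$ has no higher direct
  images on $X$. Its direct image is zero for $a = n$, equals $\bigwedge^n \sP$
  for $a = n-1$, and is a quotient of $\bigwedge^{a+1} \sP \otimes \Sym^{n-a-1}
  \sP$ for all $a < n$. Let $\pi \colon Z \to X$ be the fibre product of $m$
  copies of $\PP(\sP)$, so that $\dim Z = (m+1)n$. The line bundle $H :=
  \sO(n,\dotsc,n) \otimes \pi^* C$ is ample.

  Set $k := (m+1)(n-1)$ and filter $\Omega_Z^k$ and $\Omega_Z^{k+1}$ by the
  number of differentials pulled back from $X$. After twisting by $H$, there are
  no higher direct images. We obtain $\pi_*(\Omega_Z^{k+1} \otimes H) = K_X
  \otimes \sF_m \otimes C$ and an exact sequence
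  \[
  0 \to K_X \otimes \sF' \otimes C \to \pi_*(\Omega_Z^{k} \otimes H) \to
  \Omega_X^{n-1} \otimes \sF_m \otimes C \to 0,
  \]
  where the vector bundle $\sF'$ is globally generated. Nakano's Vanishing
  Theorem on $Z$ gives (a), and it kills $H^q$ of the middle term for $q > m+1$.
  Since $\sF'$ is globally generated, Kodaira's Vanishing Theorem gives $H^n(K_X
  \otimes \sF' \otimes C) = 0$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:effective}\textup{(a)}]
  Let $\sP$ be the bundle of first-order principal parts of $A$. It is an
  extension of $A$ by $\Omega_X^1 \otimes A$, and there is an exact sequence $0
  \to \sP^* \to V^* \otimes \sO_X \to Q \to 0$ with $Q := N \otimes A^{-1}$.
  Hence $\sP$ is globally generated, and so is
  \[
  R := \det \sP = \det Q = K_X \otimes A^{n+1}.
  \]
  We have $L = A \otimes R^p \otimes B$. Kodaira's Theorem shows that $E' := R^p
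  \otimes B$ satisfies the first hypothesis of Lemma~\ref{l:tor}. By
  \cite[Theorem~1]{EL}, the product of $K_X \otimes A^{n+2}$ with a nef line
  bundle embeds $X$ with an ideal generated by quadrics. Thus it suffices to
  prove the vanishing in Lemma~\ref{l:tor}.

  Let $c$ be the rank of $Q$ and let $2 \leq i \leq \min(n,c)$. With $C :=
  A^{n+3-i} \otimes B^2$, we have
  \[
  \textstyle\bigwedge^i N^* \otimes L^2 = \bigwedge^{c-i} Q \otimes K_X \otimes
  R^{2p-2} \otimes C .
  \]
  The bundle $\bigwedge^{c-i} Q$ has a left resolution whose $k$-th term is
  $\bigwedge^{c-i-k} V^* \otimes \Sym^k \sP^*$. It is therefore enough to show
  that
  \[
  H^{i+k}(X, K_X \otimes \Sym^k \sP^* \otimes R^{2p-2} \otimes C) = 0 \qquad
  \text{for } 0 \leq k \leq n-i .
  \]
  Observe that $k \leq 2p$, that $\Sym^k \sP^*$ is a summand of
  $(\sP^*)^{\otimes k}$, and that $\sP^* \otimes R = \bigwedge^n \sP$.

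  If $k \leq 2p-2$, then Lemma~\ref{l:vanishing}(a) applies with $m = k$. If $k
  = 2p-1$, then our bundle is a summand of $K_X \otimes \sP^* \otimes \sF_{k-1}
  \otimes C$. Here $K_X \otimes \sP^*$ is an extension of $\Omega_X^{n-1}
  \otimes A^{-1}$ by $K_X \otimes A^{-1}$, and $C \otimes A^{-1}$ is ample.
  Since $i+k \geq 2p+1 \geq n-1$, both parts of Lemma~\ref{l:vanishing} apply
  with $m = k-1$.

  Finally, if $k = 2p$, then $i = 2$, $n = 2p+2$, and $p \geq 2$. By Serre
  duality, nonvanishing would give a nonzero map $R^{2p-2} \otimes C \to
  \Sym^{n-2} \sP$. The target is filtered by the bundles $\Sym^l \Omega_X^1
  \otimes A^{n-2}$ with $l \leq n-2$, so we would obtain a nonzero map $R^{2p-2}
  \otimes A^3 \otimes B^2 \to \Sym^l \Omega^1_X$. Let $X' \to X$ be the double
  cover branched along a smooth member of $|A^{2n+4}|$. Its canonical bundle is
  the pullback of the ample bundle $R \otimes A$. Thus $\Sym^l \Omega^1_{X'}$
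  would contain the product of $K_{X'}$ with a nef line bundle. However, $X'$
  carries a K\"ahler--Einstein metric by the Aubin--Yau Theorem~\cite{Yau}, so
  $\Sym^l \Omega^1_{X'}$ is semistable with respect to $K_{X'}$; see
  \cite[Chapter~V]{Kobayashi}. Its slope $(l/n)(K_{X'}^n)$ is less than
  $(K_{X'}^n)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:adjoint}\textup{(a)}]
  The first assertion is the case $p = 1$ of Theorem~\ref{t:effective}(a). For
  the second, let $X \subset \PP^{n+1}$ be a very general hypersurface of degree
  $d \geq 4$ with $n \geq 2$, so that $A := \sO_X(1)$ generates $\Pic(X)$. We
  have $K_X \otimes A^{n+1} = A^{d-1}$. By Lemma~\ref{l:factor}, a presentation
  would have the form $[e_i f_j]$ for polynomials $e_i$ and $f_j$. Its
  $2$-minors would vanish on the whole Veronese image of $\PP^{n+1}$.
\end{proof}

\subsection{Scrolls}

Let $\sG$ be a vector bundle on a smooth projective variety $Y$, and let $X :=
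\PP(\sO_Y \oplus \sG)$. For a line bundle $E = \sO_X(e) \otimes E_0$ with $E_0
\in \Pic(Y)$, the space $\Gamma(E)$ is graded by \define{weight}, where
$\Gamma(E)_w = \Gamma(Y, \Sym^w \sG \otimes E_0)$ for $0 \leq w \leq e$.

\begin{lemma}
  \label{l:obstruction}
  Let $L = \sO_X(l) \otimes L_0$ be very ample with $l \geq 2$, and let $V
  \subseteq \Gamma(E)$ be a graded subspace. Suppose that
  \begin{enumerate}
  \item[(i)] both $\Gamma(L)_1 \otimes \Gamma(L)_1$ and $\Gamma(L)_0 \otimes
    \Gamma(L)_2$ surject onto $\Gamma(L^2)_2$, and
  \item[(ii)] $V_1 \cdot \Gamma(Y, \sG \otimes L_0^2 \otimes E_0^{-1})$ is a
    proper subspace of $\Gamma(L^2)_2$.
  \end{enumerate}
  Then the $2$-minors of $\Omega(V, L \otimes E^{-1})$ do not generate $I_X$.
\end{lemma}

\begin{proof}
  Choose a nonzero functional $\lambda$ on $\Gamma(L^2)_2$ which kills the
  subspace in (ii). Let $\xi$ be the functional on $\Sym^2 \Gamma(L)$ given by
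  multiplication followed by $\lambda$ on the summand $\Sym^2(\Gamma(L)_1)$, and
  by zero on the other summands. By (i), $\xi$ does not vanish on $(I_X)_2$.

  Consider a minor $(xf)(x'f') - (x'f)(xf')$ of total weight two, with
  $x,x',f,f'$ homogeneous. If $x$ or $x'$ has weight two, then neither term lies
  in $\Sym^2(\Gamma(L)_1)$. If $x$ or $x'$ has weight one, then $\lambda(xx'ff')
  = 0$. If both have weight zero, then $\xi$ takes the same value on the two
  terms. Hence $\xi$ vanishes on all of the minors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:effective}\textup{(b)}]
  Take $Y := \PP^{n-1}$ with coordinates $x_1, \dotsc, x_n$, and let $\sG :=
  \sO_Y(m)$ and $A := \sO_X(1) \otimes \sO_Y(1)$. Let $V_0$ be spanned by the
  $x_i$, and let $V_1$ be spanned by the monomials $x_i^m x_k$. The nonvanishing
  loci of $x_i \in V_0$ and $x_i^{m+1} \in V_1$ are the $2n$ standard affine
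  charts of $X$. Dividing $V := V_0 \oplus V_1$ by any one of these sections
  gives generators for the coordinate ring of its chart, so $V$ is very ample.

  We have $K_X^p \otimes A^j = \sO_X(j-2p) \otimes \sO_Y(d)$ with $d = p(m-n) +
  j$. Condition~(i) of Lemma~\ref{l:obstruction} is clear for $m \geq n$. The
  space $\Gamma(L^2)_2$ consists of all forms of degree $2d + 2m$, and the
  subspace in (ii) lies in the ideal $\langle x_1^m, \dotsc, x_n^m \rangle$.
  Thus (ii) holds if $2d+2m \leq n(m-1)$. Since $2p+2 < n$, this is true for $m
  \gg 0$.
\end{proof}

\subsection{Scrolls over Abelian Varieties}

To rule out every matrix, we choose a base whose N\'eron--Severi lattice is so
sparse that each factorization of $L$ has one small factor. We then arrange for
condition~(ii) to hold for the complete series of that factor. The facts about
line bundles on complex tori used below can be found in
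\cite[Chapters~2--4]{BL}.

\begin{proof}[Proof of Theorem~\ref{t:adjoint}\textup{(b)}]
  Fix $n \geq 32$ and $j \geq n+2$, and let $u$ be an integer with $u \gg j$.

  \emph{Step 1: the base.} Let $Y_1, Y_2, Y_3$ be pairwise nonisogenous
  principally polarized abelian varieties of dimensions $10$, $3$, $3$, each
  with endomorphism ring $\ZZ$. For every $Y$ isogenous to their product, the
  three polarizations identify $\NS(Y) \otimes \QQ$ with $\QQ^3$. A line bundle
  of class $\bm{a} = (a_1,a_2,a_3)$ is ample if and only if all $a_i$ are
  positive. If $a_2 < 0$, then its Hermitian form has at least three negative
  eigenvalues, so its $H^0$ and $H^1$ vanish. Its Euler characteristic
  $\chi(\bm{a})$ is a fixed positive multiple of $a_1^{10} a_2^3 a_3^3$.

  Set $\bm{1} := (1,1,1)$ and write classes in the form $\bm{a} = c\bm{1} +
  (au,bu,0)$. Let $\Lambda'$ be the lattice on which $a,b,c \in \ZZ$, and let
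  $\Lambda \subset \Lambda'$ be defined by $a+b \equiv 0 \pmod{17}$. We claim
  that there is an isogeny $\pi \colon Y' \to Y$ of degree $17$ with $\NS(Y') =
  \Lambda'$ and $\NS(Y) = \Lambda$.

  For $k = 1,2,3$, let $\varphi_k(\bm{a}) = \sum_i \varphi_{k,i} a_i$ be the
  linear forms $a+b$, $b$, and $c$ respectively. Choose symplectic bases
  $e_{i,k}, f_{i,k}$ of $H_1(Y_i,\ZZ)$, and put $v_k := \sum_i \varphi_{k,i}
  e_{i,k}$ and $w_k := \sum_i f_{i,k}$ for $k \leq 3$. The alternating form of
  class $\bm{a}$ takes the value $\varphi_k(\bm{a})$ on $(v_k,w_k)$ and vanishes
  on the other pairs of these six vectors. Let $\Pi'$ be the lattice generated
  by these six vectors and $\nu \bigoplus_i H_1(Y_i,\ZZ)$, and let $\Pi := \Pi'
  + \ZZ\, v_1/17$. If the integer $\nu$ is sufficiently divisible, then the form
  is integral on $\Pi'$ exactly when $\bm{a} \in \Lambda'$, and on $\Pi$ exactly
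  when $\bm{a} \in \Lambda$. By the Appell--Humbert Theorem, the complex tori
  with period lattices $\Pi'$ and $\Pi$ have the required properties.

  \emph{Step 2: the scroll.} Choose line bundles $A_0$ and $G$ on $Y$, and $H$
  on $Y'$, with respective classes
  \[
  3 \cdot \bm{1}, \qquad \gamma := (-u,u,0), \qquad \eta := 49 \cdot \bm{1} +
  (0,u,0).
  \]
  The bundle $A_0$ is very ample by Lefschetz's Theorem. The bundle $\sH :=
  \pi_* H$ has rank $17$, and $\pi^* \sH$ is a sum of line bundles of class
  $\eta$. Since $\dim Y = 16$ and both $\eta - 48 \cdot \bm{1}$ and $\eta -
  \gamma - 48 \cdot \bm{1}$ are ample, the bundles $\sH$ and $\sH \otimes
  G^{-1}$ are $0$-regular with respect to $A_0$. They are therefore globally
  generated. A general section of $\sH \otimes G^{-1}$ vanishes nowhere, and
  gives the first of two exact sequences of vector bundles
  \[
  0 \to M \to \sH^* \to G^{-1} \to 0, \qquad 0 \to M \to \Sigma \otimes \sO_Y
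  \to \sG \to 0 .
  \]
  For the second, note that $M^*$ is globally generated of rank $16$, so $32$
  sections generate it. We may thus take $\Sigma$ to be a vector space of
  dimension $n$. Then $\sG$ has rank $n - 16$, and $\det \sG$ has class $17\eta
  - \gamma = 833 \cdot \bm{1} + (u,16u,0)$.

  The variety $X := \PP(\sO_Y \oplus \sG)$ has dimension $n$, and $A := \sO_X(1)
  \otimes A_0$ is very ample. We have $L := K_X \otimes A^j = \sO_X(j-n+15)
  \otimes L_0$ with $L_0 := \det \sG \otimes A_0^j$. Note that $L \otimes
  A^{-1}$ is ample.

  \emph{Step 3: the factorizations.} Suppose that the $2$-minors of some matrix
  generate $I_X$. By Lemma~\ref{l:factor}, so do those of $\Omega(E,E')$ for a
  factorization into very ample bundles $E = \sO_X(e) \otimes E_0$ and $E' =
  \sO_X(e') \otimes E_0'$. Restricting to the section $\PP(\sO_Y) \subset X$
  shows that $E_0$ and $E_0'$ are ample. Their coordinates satisfy
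  \[
  a + a' = 1, \qquad b + b' = 16, \qquad c + c' = 833 + 3j < u .
  \]
  Ampleness gives $c, c' > 0$, and then $a, a', b, b' \geq 0$. After exchanging
  the factors, we may assume that $a = 0$, and the congruence forces $b = 0$.
  Hence $E_0$ has class $c\bm{1}$ with $0 < c < u$.

  The classes $c\bm{1} - \gamma$ and $c\bm{1} - \eta$ have negative second
  coordinate, so $H^0(G^{-1} \otimes E_0) = 0$ and $H^1(\sH^* \otimes E_0) = 0$.
  It follows that $H^1(M \otimes E_0) = 0$, and therefore $\Gamma(E)_1 = \Sigma
  \cdot \Gamma(Y,E_0)$. We obtain a contradiction by verifying the hypotheses of
  Lemma~\ref{l:obstruction} for $V = \Gamma(E)$.

  \emph{Step 4: condition \textup{(i)}.} Let $Z$ be the blowup of $\PP(\sG)
  \times \PP(\sG)$ along the fibre product over $Y$, which is smooth of
  codimension $16$, and let $F$ be the exceptional divisor. For $w,w' \geq 0$,
  the line bundle
  \[
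  \bigl( (\sO(w) \otimes L_0) \boxtimes (\sO(w') \otimes L_0) \bigr)(-F)
  \]
  is the product of $K_Z$, the sixteenth power of the nef bundle $(A_0 \boxtimes
  A_0)(-F)$, and the pullback of an ample bundle, because $j > 16$. Its $H^1$
  vanishes by the Kawamata--Viehweg Theorem. For $w + w' = 2$, this shows that
  $\Gamma(L)_w \otimes \Gamma(L)_{w'}$ surjects onto $\Gamma(\Sym^w \sG \otimes
  \Sym^{w'} \sG \otimes L_0^2)$, and hence onto its summand $\Gamma(L^2)_2$.

  \emph{Step 5: condition \textup{(ii)}.} Set $T := L_0^2$, which has class
  $\tau = (1666+6j) \bm{1} + (2u,32u,0)$. By Step~3, it suffices to show that
  the cokernel $U$ of $\Sigma \otimes \Gamma(\sG \otimes T) \to \Gamma(\Sym^2
  \sG \otimes T)$ is nonzero. The class $\tau - k\eta - k'\gamma$ is ample for
  all $k,k' \geq 0$ with $k + k' \leq 2$. For these values, $\bigwedge^k \sH^*
  \otimes G^{-k'} \otimes T$ has no higher cohomology. In particular, $H^1(\sG
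  \otimes T) = H^2(M \otimes T) = 0$. The exact sequences
  \begin{gather*}
    \textstyle 0 \to \bigwedge^2 M \to \bigwedge^2 \Sigma \otimes \sO_Y \to
    \Sigma \otimes \sG \to \Sym^2 \sG \to 0, \\
    \textstyle 0 \to \bigwedge^2 M \to \bigwedge^2 \sH^* \to \sH^* \otimes
    G^{-1} \to G^{-2} \to 0
  \end{gather*}
  now identify $U$ with $H^2(\bigwedge^2 M \otimes T)$, and then with the
  cokernel of a map $\Gamma(\sH^* \otimes G^{-1} \otimes T) \to \Gamma(G^{-2}
  \otimes T)$. The source has dimension $17\chi(\tau - \eta - \gamma)$ and the
  target has dimension $\chi(\tau - 2\gamma)$. Each coordinate of $\tau -
  2\gamma$ exceeds that of $\tau - \eta - \gamma$, and the ratio of the first
  coordinates tends to $4/3$ as $u$ grows. Since $(4/3)^{10} > 17$, we have $U
  \neq 0$.
\end{proof}

\section{Determinantal Gr\"obner Bases}
\label{s:groebner}

\noindent
The goal of this section is Theorem~\ref{t:groebner}. A small example shows why
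the choice of monomial order is delicate.

\begin{example}
  \label{e:quartic}
  For the rational normal quartic in $\operatorname{Proj}(\kk[y_0,\dotsc,y_4])$,
  the order in \cite{ERT} has $y_2^2 > y_1y_3 > y_0y_4$ and yields a quadratic
  initial ideal containing $y_1y_3$. Up to sign, the only $2$-minor of the $3
  \times 3$ Hankel matrix involving $y_1y_3$ is $y_1y_3 - y_2^2$. Thus the
  minors generate the ideal, but are not a Gr\"obner basis. \hfill $\diamond$
\end{example}

Fix an integer $n \geq \max(1,\dim X)$, and set $\delta := n+2$ and $\kappa :=
\delta + n$. Consider line bundles $B_0, \dotsc, B_\ell$ with the following
properties.
\begin{enumerate}
\item[($\ast$)] The bundle $B_0$ is very ample, and $B_1, \dotsc, B_\ell$ are
  globally generated. For all $m \geq 1$, the map $\Sym^m \Gamma(B_0) \to
  \Gamma(B_0^m)$ is surjective, and $B_0^m \otimes B_1^{-u_1} \otimes \dotsb
  \otimes B_\ell^{-u_\ell}$ has no higher cohomology whenever $u_s \geq 0$ and
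  $\sum_s u_s \leq n$.
\end{enumerate}
For $\bm{d} \in \NN^{\ell+1}$, write $\bm{B}^{\bm{d}} := B_0^{d_0} \otimes
\dotsb \otimes B_\ell^{d_\ell}$.

For $s = 1, \dotsc, \ell$ in turn, choose general sections $x_{s,0}, \dotsc,
x_{s,n}$ of $B_s$. Each is then a nonzerodivisor on every subscheme cut out by
some of the earlier ones. Next, choose a general basis $x_{0,0}, x_{0,1},
\dotsc$ of $\Gamma(B_0)$. Let $T$ be the $\NN^{\ell+1}$-graded polynomial ring
on all of these symbols. In each block of variables, use the graded reverse
lexicographic order with $x_{s,0} < x_{s,1} < \dotsb$. Order the monomials of
$T$ by comparing their parts in the blocks $1, \dotsc, \ell, 0$ successively.

We write the part of a monomial in block $s$ as a \define{word} in the letters
$x_{s,i}$, with weakly decreasing indices $i$. The \define{head} of a monomial
is obtained by truncating each word after $\delta$ letters.

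\begin{lemma}
  \label{l:standard}
  There is a monomial ideal $J \subset T$ such that the monomials outside $J$,
  which we call \define{standard}, have the following properties.
  \begin{enumerate}
  \item[(a)] If $d_0 \geq 1$, then the standard monomials of degree $\bm{d}$
    form a basis of $\Gamma(\bm{B}^{\bm{d}})$. In this space, every other
    monomial is a linear combination of smaller standard monomials.
  \item[(b)] A monomial is standard if and only if its head is standard.
  \item[(c)] A standard monomial has at most $n+1$ letters of index greater than
    $n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For a monomial $w$ in the blocks $1, \dotsc, \ell$, let $Y(w) \subseteq X$ be
  cut out by those $x_{s,i}$ for which $w$ has a letter $x_{s,i'}$ with $i' >
  i$. A nonempty $Y = Y(w)$ is defined by a regular sequence of length at most
  $n$. For $m \geq 1$, the Koszul complex and ($\ast$) show that neither $\sI_Y
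  \otimes B_0^m$ nor $\sO_Y \otimes B_0^m$ has higher cohomology. Hence the
  saturated ideal $I_Y \subseteq \Sym \Gamma(B_0)$ is $\delta$-regular, and its
  quotient ring equals $\Gamma(Y,B_0^m)$ in each degree $m \geq 1$. Let $J$ be
  spanned by the monomials $vw$ with $v \in \ini(I_{Y(w)})$. This is an ideal,
  because $Y(w') \subseteq Y(w)$ when $w$ divides $w'$.

  The monomials of the same degree $\bm{e}$ as $w$ generate the sheaf
  $\bm{B}^{\bm{e}}$. Let $\sF_{\leq w}$ and $\sF_{<w}$ be the subsheaves
  generated by those which are at most $w$ and less than $w$ respectively. We
  claim that multiplication by $w$ induces an isomorphism $\sO_{Y(w)} \cong
  \sF_{\leq w}/\sF_{<w}$.

  For a single block $x_0, \dotsc, x_n$, write $w = x_0^k w'$ with $w'$ prime to
  $x_0$. If $w' = 1$, then $w$ is the least monomial, and the claim holds
  because $x_0$ is a nonzerodivisor. Otherwise, $\sF_{<w}$ is generated by all
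  multiples of $x_0^{k+1}$ together with the $x_0^k w''$, where $w'' < w'$ is
  prime to $x_0$. Dividing by $x_0^k$ reduces the claim to the one for $w'$ on
  the subscheme $x_0 = 0$, so it follows by induction. For several blocks, apply
  this to the part $w_1$ of $w$ in the first block, replace $X$ by $Y(w_1)$, and
  repeat.

  After twisting by $B_0^m$, the graded pieces of this filtration have no higher
  cohomology. Thus $\Gamma(B_0^m \otimes \bm{B}^{\bm{e}})$ is filtered with
  quotients $\Gamma(Y(w), B_0^m) \cdot w$, which proves (a).

  Abbreviate $x_{0,i}$ to $x_i$. These coordinates are general for the finitely
  many ideals $I_Y$. By \cite[Theorem~1.10]{BS}, in degrees at least $\delta$,
  multiplication by $x_i$ is injective modulo $I_Y + \langle x_k : k < i
  \rangle$, and $I_Y + \langle x_k : k \leq n \rangle$ contains all forms. For
  the reverse lexicographic order, we also have $\ini(I_Y + \langle x_k : k < i
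  \rangle) = \ini(I_Y) + \langle x_k : k < i \rangle$. This proves (c).

  If $f \in I_Y$ has degree greater than $\delta$ and $x_i$ is the last letter
  of $\ini(f)$, then $x_i$ divides $f$ modulo $\langle x_k : k < i \rangle$. The
  injectivity above gives $\ini(f)/x_i \in \ini(I_Y)$. Since $Y(w)$ depends only
  on the head of $w$, part~(b) follows.
\end{proof}

\begin{proposition}
  \label{p:minors}
  Assume \textup{($\ast$)}. If all entries of $\bm{a}, \bm{b} \in \NN^{\ell+1}$
  are at least $\kappa$, then the $2$-minors of $\Omega(\bm{B}^{\bm{a}},
  \bm{B}^{\bm{b}})$, written in the bases of standard monomials, form a
  Gr\"obner basis of $I_X$ for some monomial order.
\end{proposition}

\begin{proof}
  Set $\bm{d} := \bm{a} + \bm{b}$. The ambient ring is $S = \kk[y_u]$, where $u$
  runs over the standard monomials of degree $\bm{d}$. The entry in row $e$ and
  column $f$ is $y_{ef}$ if $ef$ is standard. Otherwise, it is a linear
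  combination of variables $y_u$ with $u < ef$.

  \emph{The order.} Let $t_{s,i}(u)$ be the number of letters of index at least
  $i$ in the $s$-th word of $u$. These coordinates are additive and determine
  $u$. The letter in position $k$ has index at least $i$ if and only if
  $t_{s,i}(u) \geq k$. Define $\phi(t) := t(\delta - t)$ for $0 \leq t \leq
  \delta$, and $\phi(t) := 3^t$ for $t > \delta$. Assign to $y_u$ the two
  weights
  \[
  \textstyle \sum_{s,i} \phi \bigl( t_{s,i}(u) \bigr) \qquad \text{and} \qquad -
  \bigl( \sum_{s,i} t_{s,i}(u) \bigr)^2 .
  \]
  We compare monomials $y_{u_1} \dotsm y_{u_m}$ by degree, then by the product
  $u_1 \dotsm u_m \in T$, then by the first weight, and then by the second
  weight. Remaining ties are broken by any monomial order.

  Put $\theta(t) := \max\bigl( \min(t,\delta), \lceil t/2 \rceil \bigr)$. Both
  $\theta(t)$ and $t - \theta(t)$ are weakly increasing, and $\theta(2d_s) =
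  d_s$. For monomials $u,v$ of degree $\bm{d}$, there is thus a unique
  factorization $uv = u^+ u^-$ into monomials of degree $\bm{d}$ with
  $t_{s,i}(u^+) = \theta(t_{s,i}(uv))$ for all $s$ and $i$. Call $y_u y_v$
  \define{normal} if $uv$ is standard and $u^+ \in \{u,v\}$.

  \emph{Normal monomials are independent.} Suppose that every quadratic divisor
  of $y_{u_1} \dotsm y_{u_m}$ is normal. The vectors $(t_{s,i}(u_k))_{s,i}$ are
  pairwise comparable, so we may assume that they decrease weakly with $k$. Fix
  one coordinate, with values $t_1 \geq \dotsb \geq t_m$. If $t_1 > \delta$,
  then normality gives $t_m \geq t_1 - 1$, and the sum exceeds $m\delta$. If
  $t_1 \leq \delta$, then at most one value differs from both $0$ and $\delta$.
  Hence the sequence is determined by its sum, and $\min(t_1,\delta) = \min(t_1
  + \dotsb + t_m,\delta)$.

  It follows that the product $u_1 \dotsm u_m$ determines its factors and has
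  the same head as $u_1$. By Lemma~\ref{l:standard}, such monomials in $S$ are
  linearly independent modulo $I_X$. It now suffices to show that every $y_uy_v$
  which is not normal is the leading monomial of a minor. For a given coordinate
  $t_{s,i}$, we write $\sigma \geq \tau$ for its two values on $u$ and $v$.

  \emph{Case 1: $uv$ is not standard.} The head of $uv$ lies in $J$. Write it as
  $hh'$ with $h \mid u$ and $h' \mid v$. Since $a_s, b_s \geq \delta$, we can
  factor $u = ef$ and $v = e'f'$ into monomials of degrees $\bm{a}$ and $\bm{b}$
  so that $h \mid e$ and $h' \mid f'$. Then $ef' \in J$. Every other term of the
  minor with rows $e,e'$ and columns $f,f'$ has a smaller product in $T$, so its
  leading monomial is $y_uy_v$.

  \emph{Case 2: $uv$ is standard, and some coordinate has $\sigma > \delta$ and
    $\sigma - \tau \geq 2$.} In each block $s$, choose a set $\Theta_s$ of $b_s$
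  positions, all greater than $\delta$. In the block of the given coordinate, we
  also require that $\sigma \in \Theta_s$ and $\sigma - 1 \notin \Theta_s$. This
  is possible because $a_s \geq \delta + 1$. Exchange the letters of $u$ and $v$
  in the chosen positions to obtain $u'$ and $v'$. Then $y_uy_v - y_{u'}y_{v'}$
  is a minor, whose columns are the two exchanged monomials.

  In every coordinate, the values $(\sigma,\tau)$ become $(\sigma - k, \tau +
  k)$, where $k$ counts the chosen positions in the interval $(\tau,\sigma]$. If
  $k = 0$ or $k = \sigma - \tau$, then the contribution to the first weight is
  unchanged. Otherwise $\sigma > \delta$, and the contribution falls from at
  least $3^\sigma$ to at most $2 \cdot 3^{\sigma-1}$. The latter happens for the
  given coordinate, so $y_uy_v$ is the leading monomial.

  \emph{Case 3: $uv$ is standard, and every coordinate has $\sigma \leq \delta$
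    or $\sigma - \tau \leq 1$.} We first check that $y_uy_v > y_{u^+}y_{u^-}$. A
  coordinate with $\sigma > \delta$ has the same pair of values on $u^+,u^-$ as
  on $u,v$. For a coordinate with $\sigma \leq \delta$, the values on $u^+,u^-$
  are as far apart as possible within $[0,\delta]$. Since $\phi$ is strictly
  concave there, the first weight drops unless all pairs of values are
  unchanged. In that event, $t_{s,i}(u^+) = \max(t_{s,i}(u), t_{s,i}(v))$ for
  all $s$ and $i$. As $u^+ \notin \{u,v\}$, the second weight drops.

  It remains to see that $y_uy_v - y_{u^+}y_{u^-}$ is a minor. In block $s$, the
  words of $u, v, u^+, u^-$ can differ in a position $k > \delta$ only if some
  coordinate $t_{s,i}$ has $(\sigma,\tau) = (k,k-1)$. Such a coordinate has $1
  \leq i \leq n$ by Lemma~\ref{l:standard}(c). Hence the four words agree
  outside of at most $\delta + n = \kappa$ positions. Let $g$ be the product of
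  the letters in the remaining positions. Since $(u/g)(v/g) = (u^+/g)(u^-/g)$,
  we can write
  \[
  u = gpq, \qquad v = gp'q', \qquad u^+ = gpq', \qquad u^- = gp'q .
  \]
  The entries of $\deg p = \deg p'$ and of $\deg q = \deg q'$ are at most
  $\kappa$. We can therefore split $g = g_1g_2$ so that $\deg(g_1p) = \bm{a}$
  and $\deg(g_2q) = \bm{b}$. Our binomial is the minor with rows $g_1p, g_1p'$
  and columns $g_2q, g_2q'$.
\end{proof}

To finish, we express $E$ and $E'$ in terms of one list of line bundles by
rounding in the lattice $N^1(X)$. A rounding argument is used in \cite{BBF} to
split a sufficiently ample bundle in half.

\begin{proof}[Proof of Theorem~\ref{t:groebner}]
  We use additive notation. By Fujita's Theorem on $X$ and on $X \times X$,
  there is an ample $D$ such that every line bundle $M \geq D$ is very ample,
  has no higher cohomology, and has $\Sym^m \Gamma(M) \to \Gamma(mM)$ surjective
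  for all $m \geq 1$. Fix line bundles $M_1, \dotsc, M_\rho$ whose classes form
  a basis of $N^1(X)$. For a real class $\xi$, let $\lfloor \xi \rfloor$ be the
  line bundle obtained by rounding its coordinates down. Fix $H \geq D$ such
  that $H \pm M_i \geq D$ for all $i$, and $-H \leq \xi - \lfloor \xi \rfloor
  \leq H$ for all $\xi$.

  Exchanging $E$ and $E'$ replaces $t$ by $1/(ct)$, so we may assume that $t
  \geq 1/c$. With $\tau := \lceil t \rceil$, we then have $E'/\tau \leq cE$ and
  $E \leq (c+1)E'/\tau$. Set $\gamma := c+2$, and define classes $\xi$ and
  $\xi'$ by $E = \gamma\xi + \xi'$ and $E'/\tau = \xi + \gamma\xi'$. They
  satisfy
  \[
  E \leq (\gamma^2-1)\xi \qquad \text{and} \qquad E/\gamma \leq (\gamma^2-1)\xi'
  \leq \gamma^2 E .
  \]
  For $m := 2n\gamma^2\kappa$, it follows that $n\xi'/m \leq \xi/(2\kappa)$.

  Put $G := \lfloor \xi/\kappa \rfloor$ and $B_1 := \lfloor \xi'/m \rfloor$, and
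  consider the remainders
  \[
  R := E - \gamma\kappa G - mB_1, \qquad R' := E' - \tau\kappa G - \tau\gamma m
  B_1 .
  \]
  After adjoining two numerically trivial line bundles $M_{\rho+1}$ and
  $M_{\rho+2}$, both are nonnegative integer combinations of the $M_i$ in
  $\Pic(X)$. The sums of their coefficients are at most $C$ and $\tau C$
  respectively, where $C := \rho\gamma(\kappa+m)+1$.

  Let $B_2, \dotsc, B_\ell$ be the $2\rho+5$ line bundles $H$ and $H \pm M_i$.
  Each lies between $D$ and $2H$, and their sum is $(2\rho+5)H$. Set $h := C +
  \kappa(2\rho+5)$ and $B_0 := G - hH$, so that
  \[
  E = \gamma\kappa B_0 + mB_1 + (R + \gamma\kappa hH), \qquad E' = \tau\kappa
  B_0 + \tau\gamma m B_1 + (R' + \tau\kappa hH).
  \]
  Substitute $M_i = (H+M_i) - H$ into $R$ and $R'$. By the choice of $h$, both
  expressions in parentheses equal $\kappa(B_2 + \dotsb + B_\ell)$ plus a
  nonnegative integer combination of $B_2, \dotsc, B_\ell$. Thus $E =
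  \bm{B}^{\bm{a}}$ and $E' = \bm{B}^{\bm{b}}$, with all exponents at least
  $\kappa$.

  Finally, we have $B_1 \geq E/(m\gamma^3) - H$. When $B_1$ is nef, $u_s \geq
  0$, and $\sum_s u_s \leq n$, we also have
  \[
  \textstyle B_0 - \sum_{s \geq 1} u_s B_s \;\geq\; \xi/\kappa - (h+1)H -
  n(\xi'/m + 3H) \;\geq\; E/(2\kappa\gamma^2) - (h+3n+1)H .
  \]
  The constants depend only on $X$ and $c$, so both lower bounds are at least
  $D$ when $E$ is sufficiently ample. Hence ($\ast$) holds, and
  Proposition~\ref{p:minors} proves the first assertion. For the second, if $L$
  is sufficiently ample, then $E := \lfloor L/2 \rfloor$ and $E' := L - E$ are
  sufficiently ample and satisfy $E/2 \leq E' \leq 2E$.
\end{proof}

\end{document}
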